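# Character sums over sumsets at the Burgess threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound $\sum_{a\in A,b\in B}\alpha_a\beta_b\chi(a+b)$ nontrivially for sets $A,B\subseteq\mathbb F_p$ of small doubling whenever $|A|,|B|\ge p^\delta$ and $|A||B|\ge p^{1/2+\delta}$. For sets of equal size, this lowers the exponent $1/3$ of Volostnov and Schoen–Shkredov to the Burgess exponent $1/4$. If $B$ is arbitrary, we lower the exponent $2/5$ to $2/7$, and to $1/4$ when $A$ is an arithmetic progression. We also improve the saving and the admissible size of the doubling constant.

## 1. Introduction

Let $p$ be prime and let $\chi$ be a nontrivial multiplicative character of $\mathbb F_p$, with $\chi(0)=0$. For $A,B\subseteq\mathbb F_p$ and complex weights $|\alpha_a|,|\beta_b|\le1$, put
$$S=\sum_{a\in A}\sum_{b\in B}\alpha_a\beta_b\,\chi(a+b).$$
The Paley graph conjecture predicts a power saving over $|A||B|$ when $|A|,|B|>p^\delta$. For general sets this is known only when one set also has size at least $p^{1/2+\delta}$ (Karatsuba [8]).

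### Previous results

Suppose that $|A+A|\le K|A|$ and $|B+B|\le L|B|$. For bounded $K$, Chang [4] obtained a power saving when $|A|,|B|>p^{4/9+\delta}$. After work of Shkredov and Volostnov [16], Volostnov [18] reached $|A|,|B|>p^{1/3+\delta}$ for bounded $K$ and $L$. Schoen and Shkredov [13] proved, for unit weights, that
$$|S|\ll \exp\!\big(-c(\delta^4\log p/\log^2K)^{1/3}\big)|A||B|,$$
provided that $|A|>p^\delta$, $\log^5K\ll\delta^4\log p$, and one of the following holds:
$$|B|>p^{1/3+\delta},\qquad |A||B|^2>p^{1+\delta},\qquad L\le p^{\delta/2};\tag{1}$$
$$|A|^2|B|^3>p^{2+\delta}\qquad(B\text{ arbitrary}).\tag{2}$$
Case (1) is their main theorem. To our knowledge these are the widest ranges known.

When $A$ is an interval and $B$ is arbitrary, Karatsuba's range $|A|^2|B|>p^{1+\delta}$ was widened by Chang [4] and by Shkredov and Shparlinski [15]. Bourgain, Konyagin and Shparlinski [2] reached $|A||B|>p^{1/2+\delta}$ under the extra assumption that the elements of $B$ are more than $|A|$ apart.

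For the sum of $\chi$ over a proper generalized arithmetic progression, the threshold $p^{1/4}$ is due to Burgess [3] in rank one and to Alsetri and Shao [1] in rank two. In higher rank, the best exponent recorded in [1] is $1/3$.

### New results

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $0<\delta\le1$, $K\ge3$ and $L\ge1$, with $\log K\log\log K\le c\delta\sqrt{\log p}$. Suppose that $|A|,|B|\ge p^\delta$, $|A+A|\le K|A|$, $|B+B|\le L|B|$, and*
$$|A|^2|B|^2\ \ge\ p^{1+\delta}\min\{L^4,\ L|A|,\ |B|^{1/2}\}.\tag{3}$$
*Then*
$$|S|\ll_\delta |A||B|\,p^{-c\delta^2/(\log K\log\log K)}.$$

The three terms in (3) give three sufficient conditions.

* $|A||B|\ge L^2p^{1/2+\delta/2}$. Lowering the exponent $1/2$ here would improve Burgess's threshold, as one sees by taking $A$ and $B$ to be intervals.
* $|A||B|^2\ge Lp^{1+\delta}$. After halving $\delta$, this contains (1).
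* $|A|^4|B|^3\ge p^{2+2\delta}$, with $B$ arbitrary. After adjusting $\delta$, this contains (2).

For fixed $\delta$ the comparison is as follows.

| | Schoen–Shkredov | Theorem 1 |
|---|---|---|
| Equal sizes, both sets of small doubling | $p^{1/3+\delta}$ | $p^{1/4+\delta}$ |
| Equal sizes, $B$ arbitrary | $p^{2/5+\delta}$ | $p^{2/7+\delta}$ |
| Admissible order of $\log K$ | $(\log p)^{1/5}$ | $(\log p)^{1/2}/\log\log p$ |
| Order of the logarithm of the saving | $(\log p/\log^2K)^{1/3}$ | $\log p/(\log K\log\log K)$ |

We do not know whether the minimum in (3) can always be replaced by $1$. It can when $A$ is a progression, which removes the spacing assumption of [2].

**Theorem 2.** *Let $A\subseteq\mathbb F_p$ be an arithmetic progression and let $B\subseteq\mathbb F_p$ be arbitrary. If $|A|,|B|\ge p^\delta$ and $|A||B|\ge p^{1/2+\delta}$, then $|S|\ll_\delta|A||B|p^{-c\delta^2}$, with $c>0$ absolute.*

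Section 8 gives applications to progressions of any fixed rank and to Balog's problem.

### The method

The approach of [4, 6, 13] applies Cauchy–Schwarz and a Burgess shift. It produces points
$$\Big(\frac{x+b_1}{y},\frac{x+b_2}{y}\Big)\in\mathbb F_p^2,$$
which must mostly avoid an exceptional set of size about $p$. If $A=B$ has small doubling, there are at most about $|A|^3$ such points. That approach therefore stops at $p^{1/3}$, even with optimal incidence bounds.

We split $B$ into clusters, each lying in a translate of a small piece of $A$. If the clusters are small, the points above are numerous enough. If they are large, we use the identity
$$\chi(x+th)\overline\chi(x+th+h)=\chi(x/h+t)\overline\chi(x/h+t+1),$$
where $h$ is a nonzero difference within a cluster. Shifting by multiples of $h$ itself makes the problem one-dimensional, with an exceptional set of size about $p^{1/2}$. A Cauchy–Schwarz inequality in frequency space makes $h$ independent of the position of the cluster.

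Theorem 1 uses two recent preprints: Lewko's incidence theorem and Raghavan's bounds in the Freiman–Ruzsa theorem. Theorem 2 uses neither.

## 2. Tools and parameters

We write $kU$ for the $k$-fold sumset of $U$, and $e(t)=e^{2\pi it}$. We use the following results.

**(W) Weil's bound** [7, Theorem 11.23]. Suppose that some value occurs exactly once among $t_1,\dots,t_n\in\mathbb F_p$, and that each $\chi_i$ is $\chi$ or $\overline\chi$. Then $|\sum_u\prod_i\chi_i(u+t_i)|\le n\sqrt p$.

**(ST) Lewko's theorem** [9, Theorem 1]; see also Miao and Xie [10]. Any $n$ points and $t$ lines in $\mathbb F_p^2$ have at most $3(nt)^{2/3}+n+t+nt/p$ incidences.

**(FR) Raghavan's theorem** [11]. Let $K\ge3$ and $d=C\log K\log\log K\ge1$, where $C$ is a sufficiently large absolute constant. Suppose that $A\subseteq\mathbb F_p$ satisfies $|A+A|\le K|A|$ and $e^d|A|<p$. Then $A$ is covered by at most $e^d$ translates of a set $P=\phi(Q\cap\mathbb Z^{d'})$ with $|P|\le e^d|A|$. Here $d'\le d$, $Q\subset\mathbb R^{d'}$ is a symmetric convex body, and $\phi:\mathbb Z^{d'}\to\mathbb F_p$ is a homomorphism.

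(The subgroup in Raghavan's statement is trivial here because $e^d|A|<p$. Using Sanders's earlier bound [12] instead proves Theorem 1 with $\log^4K$ in place of $\log K\log\log K$.)

We prove the two theorems together, taking $K=3$ in Theorem 2. Put $\varepsilon=c_0\delta$, where $c_0$ is a small absolute constant, and assume that $p$ is large in terms of $\delta$. The notation
$$f\lesssim g\quad\text{means}\quad f\le p^{C'\varepsilon}g,$$
where $C'$ is absolute and independent of $c_0$. We write $f\approx g$ if $f\lesssim g\lesssim f$. Constants and fixed powers of $\log p$ are $\lesssim1$.

With $d$ as in (FR), set
$$T=\lceil p^{\varepsilon/d}\rceil,\qquad r=\lceil d/\varepsilon\rceil,\qquad \eta=p^{-\varepsilon/r},\qquad R=e^{7d}.$$
If $c$ is small enough in terms of $c_0$, then $28d^2\le\varepsilon^2\log p$. Hence $r\le2d/\varepsilon\le\sqrt{\log p}$, and
$$T^r\ge p,\qquad T^d\lesssim1,\qquad r^{2r}+4r^2\le p^\varepsilon,$$
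$$\max(T^{-1},p^{-\varepsilon})\le\eta\le p^{-\varepsilon^2/(2d)},\qquad R\le\eta^{-1/2}\lesssim1.$$
It therefore suffices to prove
$$|S|\ll\eta^{1/4}|A||B|.\tag{4}$$

Define
$$F(u,v)=\frac1T\sum_{t=1}^T\chi(u+2t)\overline\chi(v+2t),$$
$$\mathcal E_1=\{u:|F(u,u+1)|>\eta\},\qquad \mathcal E_2=\{(u,v):|F(u,v)|>\eta\}.$$

**Lemma 3.** *We have $|\mathcal E_1|\lesssim p^{1/2}$ and $|\mathcal E_2|\lesssim p$.*

*Proof.* Among the $2r$-tuples from an $n$-element set, at most $r^{2r}n^r$ have no value occurring exactly once. The residues $2t$ and $2t+1$, for $1\le t\le T$, are all distinct. Expanding the powers and applying (W) gives
$$\sum_u|F(u,u+1)|^{2r}\le r^{2r}T^{-r}p+4r\sqrt p,$$
$$\sum_{u,v}|F(u,v)|^{2r}\le r^{2r}T^{-r}p^2+4r^2p.$$
The lemma follows because $\eta^{-2r}=p^{2\varepsilon}$. ∎

Karatsuba's argument disposes of large sets. If $|A|\ge p^{1/2+3\varepsilon}$, then Hölder's inequality, the same tuple count, (W) and $|B|^r\ge p$ give
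$$|S|^{2r}\le|A|^{2r-1}\big(r^{2r}|B|^rp+2r|B|^{2r}\sqrt p\big)\le(\eta|A||B|)^{2r}.$$
The same holds with $A$ and $B$ interchanged. Writing $N=|A|$, we may thus assume that
$$N,\ |B|\lesssim p^{1/2}.\tag{5}$$

## 3. Decomposition into clusters

**Lemma 4.** *There is $Y\subseteq A$ with $|Y|\gtrsim N$ such that the sets $W=Y-Y$ and $V=A+T^2W$ satisfy $|3V|\le RN$.*

*Proof.* Apply (FR). Any subset of the dilate $tQ$ is covered by at most $(2t+1)^{d'}$ translates of $Q$ centred in that subset. To see this, take a maximal family of its points with pairwise differences outside $Q$, and compare the volumes of the disjoint translates of $Q/2$ around them with that of $(t+1/2)Q$. In particular, $|6P|\le13^d|P|$.

By rescaling, $Q$ is covered by at most $(4T^2+1)^d$ translates of $Q/(2T^2)$. Thus $A$ is covered by at most $e^d(4T^2+1)^d\lesssim1$ sets whose difference sets lie in $\phi(\mathbb Z^{d'}\cap T^{-2}Q)$. Let $Y$ be the largest intersection of one of these with $A$.

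By convexity, $T^2W\subseteq P$. So $V$ is covered by at most $e^d$ translates of $2P$, and $|3V|\le e^{3d}|6P|\le RN$. ∎

Translating $A$ and $B$ in opposite directions, we may assume that $0\in Y$. Then $Y\subseteq W\subseteq V$, $A\subseteq V$, and $|V|\approx|2V|\approx N$.

In Theorem 2 we make an explicit choice instead. After an affine change of variables, $A=\{0,\dots,N-1\}$. We take $Y=\{0,\dots,\lfloor N/T^2\rfloor\}$. The conclusions of Lemma 4 hold, and $V$ is an interval contained in $[-N,2N]$.

Now partition $B$ greedily. At each step, remove a largest possible intersection of the remaining set with a translate of $Y$. Call the removed sets *clusters*. For $m=1,2,4,\dots$, let $B_m$ be the union of the clusters with size in $[m,2m)$. All of $B_m$ was still present when its first cluster was removed. Hence every translate of $Y$ contains fewer than $2m$ points of $B_m$.

The classes with $|B_m|<p^{-2\varepsilon}|B|$ together contribute at most $\eta N|B|$ to $|S|$. It suffices to prove (4) for each remaining class. **From now on, $B$ denotes one such class**, and $S$ is the corresponding sum.

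Let its clusters be $C_1,\dots,C_J$. Choose $s_j\in C_j$, so that $C_j\subseteq s_j+W$. Put
$$M=|B|,\qquad H=NJ,\qquad X=B+V.$$
Then
$$Jm\le M<2Jm,\qquad m\le N,\qquad M\ge p^{\delta-2\varepsilon},\qquad Hm\approx NM\lesssim p.\tag{6}$$
In Theorem 1 we also have $|B+B|\lesssim LM$.

**Lemma 5.** *Let $x\in V$, $b\in B$ and $j\in\{1,\dots,J\}$ be independent and uniform. Each of $x+b$ and $x+s_j$ lies in $X$ and takes any given value with probability $\lesssim1/H$. Moreover, $|X|\approx|X+V|\approx H$. In Theorem 1, $|X+X|\lesssim LH$.*

*Proof.* Fix $s\in\mathbb F_p$. If $b\in B\cap(s-2V)$ and $y\in Y$, then $t=b-y$ lies in $s-3V$, and $b\in t+Y$. Counting the pairs $(b,t)$ gives
$$|B\cap(s-2V)|\le 2m|3V|/|Y|\lesssim m.$$
Hence $\mathbb P(x+b=s)\lesssim m/(NM)\le1/H$. If $s_j\in s-V$, then $C_j\subseteq s-2V$. So there are $\lesssim1$ such indices $j$, and $\mathbb P(x+s_j=s)\lesssim1/H$.

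These bounds imply $|X|\gtrsim H$. Conversely, $X+V\subseteq\bigcup_j(s_j+3V)$, so $|X+V|\lesssim H$.

Finally, write an element of $X+X$ as $b+b'+v$ with $v\in2V$. For every $b''$ in the cluster of $b'$, it equals $(b+b'')+(v+b'-b'')$. It therefore has at least $m$ representations in $(B+B)+3V$. Thus $m|X+X|\le|B+B||3V|\lesssim LMN$. ∎

## 4. Two amplification inequalities

We define two collision probabilities. In both, $x,x'$ are uniform in $V$, and all choices are independent unless stated otherwise.

For the first, choose $i,j,j'$ uniformly in $\{1,\dots,J\}$. Given $i$, choose $b,b',b''$ independently and uniformly in $C_i$. Put
$$\kappa_1=\mathbb P\Big(b'\ne b,\ b''\ne b,\ \frac{x+s_j}{b'-b}=\frac{x'+s_{j'}}{b''-b}\Big).$$

For the second, choose $y,y'$ uniformly in $Y\setminus\{0\}$ and $b_1,b_2,b_1',b_2'$ uniformly in $B$. Put
$$\kappa_2=\mathbb P\Big(b_1\ne b_2,\ \frac{x+b_1}{y}=\frac{x'+b_1'}{y'},\ \frac{x+b_2}{y}=\frac{x'+b_2'}{y'}\Big).$$

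**Proposition 6.** *We have*
$$\frac{|S|^2}{N^2M^2}\ll R\Big(\eta+\frac1m+\sqrt{|\mathcal E_1|\kappa_1}\Big),\tag{7}$$
$$\frac{|S|^2}{N^2M^2}\ll R\Big(\eta+\frac1M+\sqrt{|\mathcal E_2|\kappa_2}\Big).\tag{8}$$

*Proof.* Let $k(x)$ be the least $k\ge0$ with $x\in A+W+kW$, and put
$$w(x)=\max\{0,\,1-k(x)/T^2\}.$$
Then $w=1$ on $A+W$, $w$ is supported on $V$, and $|w(x+h)-w(x)|\le T^{-2}$ for $h\in W$.

Suppose that $g:\mathbb F_p\to[0,1]$ is supported on $V$, that $y\ne0$, and that $|g(x+y)-g(x)|\le2T^{-2}$ for all $x$. We claim that, for any $s,s'$,
$$\Big|\sum_xg(x)\chi(x+s)\overline\chi(x+s')\Big|\le\sum_{x\in V}\Big|F\Big(\frac{x+s}y,\frac{x+s'}y\Big)\Big|+\frac{8|V|}T.\tag{9}$$
Indeed, substitute $x+2ty$ for $x$, where $1\le t\le T$. Replacing $g(x+2ty)$ by $g(x)$ changes at most $2|V|$ terms, each by at most $4/T$. Averaging over $t$ and using multiplicativity proves (9).

*Proof of (8).* By Cauchy–Schwarz and $1_A\le w$,
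$$|S|^2\le N\sum_{b_1,b_2\in B}\Big|\sum_xw(x)\chi(x+b_1)\overline\chi(x+b_2)\Big|.$$
Apply (9) with $g=w$ and average over $y\in Y\setminus\{0\}$. This gives
$$\frac{|S|^2}{N^2M^2}\ll R\Big(\eta+\frac1M+\mathbb P\Big(b_1\ne b_2,\ \Big(\frac{x+b_1}y,\frac{x+b_2}y\Big)\in\mathcal E_2\Big)\Big).$$
By Cauchy–Schwarz, the last probability is at most $\sqrt{|\mathcal E_2|\kappa_2}$.

*Proof of (7).* Define
$$f_j(x)=w(x-s_j)\chi(x),\qquad \mathcal T_jf(x)=\sum_{b\in C_j}\beta_bf(x+b).$$
For $a\in A$ and $b\in C_j$ we have $f_j(a+b)=\chi(a+b)$. Hence $S=\sum_a\alpha_a\sum_j\mathcal T_jf_j(a)$.

Each $\mathcal T_j$ is a Fourier multiplier, with symbol $\sigma_j$, say. At every frequency,
$$\Big|\sum_j\sigma_j\widehat f_j\Big|^2\le\sum_i|\sigma_i|^2\sum_j|\widehat f_j|^2.$$
Plancherel's identity therefore gives
$$|S|^2\le N\Big\|\sum_j\mathcal T_jf_j\Big\|_2^2\le N\sum_{i,j}\|\mathcal T_if_j\|_2^2.$$
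Expanding the norms and writing $h=b'-b\in W$, we obtain
$$|S|^2\le N\sum_{i,j}\sum_{b,b'\in C_i}\Big|\sum_xw(x)w(x+h)\chi(x+s_j)\overline\chi(x+s_j+h)\Big|.$$

There are at most $2M^2$ quadruples $(i,j,b,b')$, and $JM\le M^2/m$ of them have $h=0$. For the others, apply (9) with $g(x)=w(x)w(x+h)$ and $y=h$. The resulting values of $F$ are $F(u,u+1)$, with $u=(x+s_j)/h$. Each tuple $(i,j,b,b',x)$ has probability at least $1/(4M^2|V|)$, so
$$\frac{|S|^2}{N^2M^2}\ll R\Big(\eta+\frac1m+\mathbb P\Big(b'\ne b,\ \frac{x+s_j}{b'-b}\in\mathcal E_1\Big)\Big).$$

Let $\pi_{i,b}(u)$ be the probability, conditional on $(i,b)$, that $b'\neq b$ and $(x+s_j)/(b'-b)=u$. Then $\kappa_1=\mathbb E\|\pi_{i,b}\|_2^2$. The last probability is thus at most $|\mathcal E_1|^{1/2}\,\mathbb E\|\pi_{i,b}\|_2\le\sqrt{|\mathcal E_1|\kappa_1}$. ∎

Consequently, **(4) follows from either of these conditions:**
$$m\ge p^\varepsilon\quad\text{and}\quad\kappa_1\lesssim p^{-1/2-\delta/2};\tag{I}$$
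$$\kappa_2\lesssim p^{-1-\delta/2}.\tag{II}$$
Indeed, by Lemma 3 the relevant square root is then $\lesssim p^{-\delta/4}$. It is therefore at most $p^{-\varepsilon}\le\eta$ when $c_0$ is small enough. Since $R\eta\le\eta^{1/2}$, we obtain (4).

## 5. Rich lines and their slopes

For nonempty $U\subseteq\mathbb F_p$, $z\in\mathbb F_p^*$ and $q\in\mathbb F_p$, put
$$I_U(z,q)=|\{u\in U:zu+q\in U\}|,$$
$$\rho_U(z)=\max_qI_U(z,q),\qquad Z_U(k)=\{z\in\mathbb F_p^*:\rho_U(z)\ge k\}.$$
Thus $I_U(z,q)$ counts the points of $U\times U$ on the line of slope $z$ and intercept $q$. The next lemma uses the translation argument of Elekes and Ruzsa [5].

**Lemma 7.** *Let $U,U'\subseteq\mathbb F_p$ be nonempty, and put $D=|U+U|/|U|$.*

*(a) If $k\ge\max(2,2|U+U'|^2/p)$, then*
$$\sum_{z\in Z_U(k)}\frac{|U'|^2}{\rho_{U'}(z)}\ll\frac{|U+U'|^4}{k^3}.$$

*(b) If $k\ge\max(2,2D^2|U|^2/p)$, then $|Z_U(k)|\ll D^4|U|^2/k^2$.*

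*(c) If $k\ge\max(2,2D|U|^2/p)$, then $|Z_U(k)|\ll D^2|U|^3/k^3$.*

*(d) If $|U|\lesssim p^{1/2}$, then $\sum_{I_U(z,q)\ge2}I_U(z,q)^3\lesssim|U|^4$.*

*Proof.* Consider a Cartesian product with $n$ points, and let $k\ge\max(2,2n/p)$. Let $t$ be the number of lines with slope in $\mathbb F_p^*$ containing at least $k$ of these points. We claim that
$$t\ll n^2/k^3.\tag{10}$$
For $k<4$ this follows from $t\le n^2$. For $k\ge4$, (ST) gives $kt/4\le3(nt)^{2/3}+n$, so $t\ll n^2/k^3+n/k$. If $t>0$, then $k\le\sqrt n$, and (10) follows.

(a) For each $z\in Z_U(k)$, choose a line of slope $z$ containing at least $k$ points of $U\times U$. Its translates by $U'\times U'$ form at least $|U'|^2/\rho_{U'}(z)$ distinct lines. Each contains at least $k$ points of $(U+U')\times(U+U')$. Apply (10).

(b) By (a) with $U'=U$, there are $O(D^4|U|^2/k^2)$ slopes with $k\le\rho_U(z)<2k$. Sum dyadically.

(c) Translate the chosen lines by $\{0\}\times U$ instead. This gives $|U||Z_U(k)|$ lines, each containing at least $k$ points of $U\times(U+U)$. Apply (10).

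(d) Put $k_0=\max(2,2|U|^2/p)\lesssim1$. The lines with $2\le I_U<k_0$ contribute $O(k_0|U|^4)$, since two points determine a line. For the other lines, sum (10) dyadically. ∎

We will use the following observation several times. Let $\nu\ge0$ be a function on $\mathbb F_p^*$ with $\sum\nu\le1$. If $|Z_U(k)|\lesssim\Gamma^2/k^2$ for all $k\ge k_0\geq 1$, then dyadic summation and Cauchy–Schwarz give
$$\sum_z\nu(z)\rho_U(z)\lesssim k_0+\Gamma\|\nu\|_2.\tag{11}$$
In particular, Lemma 7(b) and (5) give
$$\sum_z\nu(z)\rho_V(z)\lesssim1+N\|\nu\|_2.\tag{12}$$

## 6. Proof of Theorem 1

By Lemma 5, if $\xi,\xi'$ are independent copies of $x+b$ (with $b$ uniform in $B$), or of $x+s_j$, then
$$\mathbb P(\xi'=z\xi)\lesssim\rho_X(z)/H^2\qquad(z\ne0).\tag{13}$$

**Proposition 8.** $\displaystyle\kappa_1\lesssim\frac{\min(L^2,J^{1/3})}{NM}$.

*Proof.* With the variables defining $\kappa_1$, put
$$\nu(z)=\mathbb P\Big(b'\ne b,\ \frac{b''-b}{b'-b}=z\Big)\qquad(z\neq0),$$
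and let $\nu_i$ be the same probability conditional on $i$.

The quantity $|C_i|^6\|\nu_i\|_2^2$ counts pairs of triples $(b,b',b'')$ and $(\tilde b,\tilde b',\tilde b'')$ in $C_i$ with the same nonzero ratio. For such a pair, $(b,\tilde b)$ and $(b',\tilde b')$ span a line with slope in $\mathbb F_p^*$, and this line contains $(b'',\tilde b'')$. By Lemma 7(d), the count is $\lesssim|C_i|^4$. Averaging over $i$ gives $\|\nu\|_2\lesssim1/m$.

By independence and (13),
$$\kappa_1\lesssim H^{-2}\sum_z\nu(z)\rho_X(z).$$

*The bound in terms of $L$.* By Lemmas 5 and 7(b), (11) applies to $X$ with $\Gamma=L^2H$ and $k_0\lesssim1+L^2H^2/p$. Using (6),
$$\kappa_1\lesssim\frac1{H^2}+\frac{L^2}p+\frac{L^2}{Hm}\lesssim\frac{L^2}{NM}.$$

*The bound in terms of $J$.* Let $k\ge k_0=\max(2,\,2|X+V|^2/p,\,J^{4/3})$, and suppose that $Z=Z_X(k)$ is nonempty. By (12), the mean of $\rho_V$ on $Z$ is $\lesssim1+N|Z|^{-1/2}$. Lemma 7(a) with $(U,U')=(X,V)$ and the convexity of $t\mapsto1/t$ give
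$$N^2|Z|\lesssim\big(1+N|Z|^{-1/2}\big)\frac{H^4}{k^3}.$$
Since $H=NJ$ and $k\ge J^{4/3}$, it follows that
$$|Z|\lesssim\frac{J^2H^2}{k^3}+\frac{J^{2/3}H^2}{k^2}\lesssim\frac{J^{2/3}H^2}{k^2}.$$
So (11) applies with $\Gamma=J^{1/3}H$. Using (6) again,
$$\kappa_1\lesssim\frac{J^{4/3}}{H^2}+\frac1p+\frac{J^{1/3}}{Hm}\lesssim\frac{J^{1/3}}{NM}.\qquad∎$$

**Proposition 9.** *We have*
$$\kappa_2\lesssim\frac{mJ^{1/3}}{N^2M^2}\qquad\text{and}\qquad\kappa_2\lesssim\frac{mL}{N^2M^2}+\frac L{pM}.$$

*Proof.* Let $\tau(z)=\mathbb P(y'/y=z)$. Since $Y\subseteq V$, we have $\tau(z)\lesssim\rho_V(z)/N^2$. By (12), $N^2\|\tau\|_2^2\lesssim1+N\|\tau\|_2$. Hence
$$\|\tau\|_2\lesssim1/N,\qquad\sum_z\tau(z)\rho_V(z)\lesssim1.\tag{14}$$

Put $\lambda(z,q)=\tau(z)\,\mathbb P(zx-x'=q)$, so that $\lambda(z,q)\lesssim\rho_V(z)^2/N^4$. The equations defining $\kappa_2$ say that $(b_1,b_1')$ and $(b_2,b_2')$ are distinct points on the line of slope $z=y'/y$ and intercept $zx-x'$. Therefore
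$$\kappa_2\le M^{-4}\sum_{I_B(z,q)\ge2}\lambda(z,q)I_B(z,q)^2.\tag{15}$$
Also, by (13),
$$\sum_q\lambda(z,q)I_B(z,q)=\tau(z)M^2\,\mathbb P\big(x'+b_1'=z(x+b_1)\big)\lesssim\tau(z)\frac{M^2\rho_X(z)}{H^2}.\tag{16}$$

*The first bound.* From (14), (16) and $\rho_X\lesssim H$,
$$\sum_{z,q}\lambda^{3/2}I_B\lesssim\frac{M^2}{N^2H}\sum_z\tau(z)\rho_V(z)\lesssim\frac{M^2}{N^3J}.$$
In (15) use $I_B^2\le M^{1/3}I_B^{5/3}$. Hölder's inequality and Lemma 7(d) then give
$$\kappa_2\le M^{-11/3}\Big(\sum\lambda^{3/2}I_B\Big)^{2/3}\Big(\sum_{I_B\ge2}I_B^3\Big)^{1/3}\lesssim\frac1{N^2MJ^{2/3}}\approx\frac{mJ^{1/3}}{N^2M^2}.$$

*The second bound.* Write $\theta_U=\rho_U/|U|\le1$. By (15) and (16),
$$\kappa_2\lesssim\frac1{MH}\sum_{z:\,\rho_B(z)\ge2}\tau(z)\theta_B(z)\theta_X(z).\tag{17}$$
For $U\in\{B,X\}$, let $k_U$ be the threshold in Lemma 7(c). Both sets have doubling $\lesssim L$, so dyadic summation gives $\sum_{z\in Z_U(k_U)}\theta_U(z)^4\lesssim L^2$. By Cauchy–Schwarz and (14),
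$$\sum_{z\in Z_U(k_U)}\tau(z)\theta_U(z)^2\lesssim L/N.$$
Since $\theta_B\theta_X\le\theta_B^2+\theta_X^2$, the slopes in $Z_B(k_B)\cap Z_X(k_X)$ contribute $\lesssim L/N$ to the sum in (17).

For any other slope in that sum, either $2\le\rho_B<k_B$ or $\rho_X<k_X$. In the first case $\theta_B\lesssim LM/p$, and in the second $\theta_X\lesssim1/H+LH/p$. As $M\le2H$ and $N\le H$, both cases give $\theta_B\theta_X\lesssim1/N+LH/p$. Thus
$$\kappa_2\lesssim\frac1{MH}\Big(\frac LN+\frac{LH}p\Big)\approx\frac{mL}{N^2M^2}+\frac L{pM}.\qquad∎$$

**Completion of the proof.** Put $\Lambda=\min(L^4,LN,M^{1/2})$. Passing to a class reduced $|B|$ by a factor of at most $p^{2\varepsilon}$, so (3) gives
$$N^2M^2\gtrsim p^{1+\delta}\Lambda.$$

First suppose that $\Lambda=M^{1/2}$.

* If $m\le M^{1/4}$, then $mJ^{1/3}\le m^{2/3}M^{1/3}\le\Lambda$, and Proposition 9 gives (II).
* If $m>M^{1/4}$, then $m\ge p^\varepsilon$ and $J^{1/3}\le M^{1/4}=\Lambda^{1/2}$, and Proposition 8 gives (I).

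Otherwise $L\le\Lambda\le M^{1/2}$, so $L/(pM)\lesssim p^{-1-\delta/2}$.

* If $\Lambda=LN$, then $mL\le\Lambda$, and Proposition 9 gives (II).
* If $\Lambda=L^4$ and $m<p^\varepsilon$, then $mL\lesssim\Lambda$, and Proposition 9 gives (II).
* If $\Lambda=L^4$ and $m\ge p^\varepsilon$, then Proposition 8 gives (I).

So (4) holds in every case, which proves Theorem 1. ∎

## 7. Proof of Theorem 2

Here $V\subseteq[-N,2N]$ is an interval with $|V|\ge N$, and $W\subseteq[-N,N]$. Put $\mu=1_V/|V|$. We replace the incidence estimates by a form of the Fourier and divisor argument of Shao [14], which is also used in [2].

**Lemma 10.** *For integers $1\le|h|\le N$, let $g_h=f_h*\mu$, where $f_h:\mathbb F_p\to[0,\infty)$. Then*
$$\sum_u\Big(\sum_hg_h(hu)\Big)^2\lesssim\frac1p\Big(\sum_h\|g_h\|_1\Big)^2+\sum_h\|g_h\|_2^2.$$

*Proof.* Put $n=\lfloor p/(30N)\rfloor$, which is positive by (5), and let
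$$\psi(x)=\frac1{pn}\Big|\sum_{k=0}^{n-1}e(kx/p)\Big|^2.$$
Then $\psi\ge0$, $\sum\psi=1$, and $\psi(x)\gg1/N$ for $|x|\le3N$. Hence $\mu\ll\mu*\psi$ pointwise, and so $g_h\ll G_h:=g_h*\psi$.

The Fourier transform $\widehat G_h(\xi)=\sum_xG_h(x)e(-\xi x/p)$ is supported on $|\xi|<n$. There $|\xi h|<p/2$, so Parseval's identity gives
$$\sum_u\Big(\sum_hG_h(hu)\Big)^2=\frac1p\sum_{|k|<p/2}\Big|\sum_{\xi h=k}\widehat G_h(\xi)\Big|^2,$$
where $|\xi|<n$ and $\xi h=k$ is an equation in integers.

The term $k=0$ equals $p^{-1}(\sum_h\|g_h\|_1)^2$. Every $k\ne0$ has $\lesssim1$ representations, by the divisor bound. By Cauchy–Schwarz and Parseval, these terms contribute $\lesssim\sum_h\|G_h\|_2^2\le\sum_h\|g_h\|_2^2$. ∎

To bound $\kappa_1$, condition on $(i,b)$ and take
$$g_h(s)=\mathbb P(b'-b=h)\,\mathbb P(x+s_j=s).$$
This is a convolution with $\mu$, and $\pi_{i,b}(u)=\sum_hg_h(hu)$. We have $\sum_h\|g_h\|_1\le1$, and $g_h\lesssim1/(mH)$ by Lemma 5. Lemma 10 therefore gives
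$$\kappa_1\lesssim\frac1p+\frac1{mH}\lesssim\frac1{NM}.$$

To bound $\kappa_2$, fix $v\ne0$ and take
$$g_h(s)=\mathbb P(y=h,\ b_2-b_1=vh,\ x+b_1=s).$$
This is again a convolution with $\mu$, and $g_h\lesssim1/(NMH)$. Moreover, $\sum_hg_h(hu)$ is the probability that $((x+b_1)/y,(x+b_2)/y)=(u,u+v)$.

The total mass $\gamma_v=\sum_h\|g_h\|_1=\mathbb P(b_2-b_1=vy)$ satisfies $\gamma_v\le1/M$ and $\sum_v\gamma_v\le1$. Applying Lemma 10 and summing over $v$ gives
$$\kappa_2\lesssim\sum_{v\neq0}\Big(\frac{\gamma_v^2}p+\frac{\gamma_v}{NMH}\Big)\lesssim\frac1{pM}+\frac m{N^2M^2}.$$

Since $NM\gtrsim p^{1/2+\delta}$, condition (I) holds if $m\ge p^\varepsilon$, and (II) holds otherwise. As $d$ is an absolute constant here, (4) proves Theorem 2. ∎

## 8. Two applications

**Corollary 11.** *Let $G\subseteq\mathbb F_p$ be a proper generalized arithmetic progression of rank $k$ with $|G|\ge p^{1/4+\delta}$. Then $\sum_{x\in G}\chi(x)\ll_{k,\delta}|G|p^{-\gamma}$ for some $\gamma=\gamma(k,\delta)>0$.*

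*Proof.* Write $G=\{a_0+\sum a_ix_i:0\le x_i<H_i\}$. Put $\theta=p^{-\delta/k}$ and $B=\{\sum a_ix_i:0\le x_i<\theta H_i\}$. Both sets have doubling at most $2^k$, and $|B|\ge\theta^k|G|\ge p^{1/4}$. So Theorem 1 applies to $(G,B)$ for large $p$. Since $|G\mathbin\triangle(G+b)|\le2k\theta|G|$ for $b\in B$,
$$\sum_{x\in G}\chi(x)=\frac1{|B|}\sum_{x\in G,\,b\in B}\chi(x+b)+O(k\theta|G|),$$
and the result follows. ∎

This corollary can also be obtained by inserting Lemma 7(b) into the classical Burgess argument, as in [1].

The second application improves the theorem of Schoen and Shkredov on Balog's problem, which requires $|A|\gg p^{1/2}\exp(-c(\log p)^{1/5})$. The deduction follows theirs.

**Corollary 12.** *There is $c_1>0$ such that, for large $p$, every $A\subseteq\mathbb F_p$ with $|A|\ge p^{1/2}\exp(-c_1\sqrt{\log p}/\log\log p)$ satisfies*
$$\frac{2A-2A}{A-A}=\mathbb F_p\qquad\text{or}\qquad\Big(\frac{A-A}{A-A}\Big)^2(A-A)=\mathbb F_p.$$

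*Proof.* Put $K=\exp(2c_1\sqrt{\log p}/\log\log p)\ge p/|A|^2$. Suppose that $\xi\notin(2A-2A)/(A-A)$. Then $(a,s)\mapsto\xi a+s$ is injective on $A\times(A+A)$, so $|A+A|\le p/|A|\le K|A|$.

For small $c_1$, Theorem 1 applies with $B=-A$, $L=K$ and $\delta=1/4$. Uniformly in nontrivial $\chi$, it gives
$$\sum_{a,a'\in A}\chi(a-a')\ll|A|^2\exp(-c'\sqrt{\log p})=o(|A|^2/K).$$

Let $\Omega=\frac{A-A}{A-A}\setminus\{0\}$. The Rédei–Szőnyi theorem [17] says that a non-collinear set of $n\le p$ points in $\mathbb F_p^2$ determines at least $(n+3)/2$ directions. More than $p$ points determine every direction, by the pigeonhole principle. Applied to $A\times A$, this gives $|\Omega|\gg\min(p,|A|^2)\ge p/K$.

By orthogonality of characters, the number of representations of any $z\ne0$ as $\omega\omega'(a-a')$, with $\omega,\omega'\in\Omega$ and $a,a'\in A$, is at least
$$\frac{|\Omega|^2|A|(|A|-1)}{p-1}-o\big(|\Omega||A|^2/K\big)>0.$$
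Zero is represented by taking $a=a'$. ∎
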